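\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Oscillating Cylindrical Domain Walls and Radiation Damping\\
\smallskip
{\normalsize -- Evolution for all time from a momentarily static configuration --}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-gravitating cylindrical domain wall released from rest is followed for all time in full general relativity. Its initial radius is assumed small compared with $1/(G\sigma)$, where $\sigma$ is the surface energy. We prove that the wall reaches the axis, has a unique continuation conserving the C-energy there, and bounces infinitely often. The emission of Einstein--Rosen waves removes all of its energy. The C-energy at the $n$th bounce is asymptotic to $1/(4G\Gamma n)$, where $\Gamma=\frac{\pi^2}{4}\sum_{j\ge1}jJ_j'(j)^4\approx0.085$. Equivalently, it decays exponentially in the proper time of the wall at the rate $4\pi\Gamma G\sigma$. The field left behind is an explicit self-similar wave.
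\end{abstract}

\section{Introduction}

A curved domain wall oscillates under its own tension. The quadrupole formula suggests that a wall of surface energy $\sigma$ then loses its energy to gravitational waves in a time of order $1/(G\sigma)$ \cite{VEV}. This estimate assumes that a radiating wall keeps moving like a test wall.

The assumption has been questioned, because in relativistic perturbation theory a spherical wall has no free oscillations that radiate \cite{KIF}. To examine a less symmetric case, Nakamura and Ishihara \cite{NI} released a cylindrical wall from rest and computed the first Taylor coefficients of the solution. They found that waves are emitted, and that a small wall reaches the axis before their reaction matters. Nakamura \cite{N} extended the expansion and, by extrapolating it, obtained a loss rate of the quadrupole order. These are the closest results known to us. They concern an infinitesimal time interval, whereas damping builds up over many oscillations, each ending in a collapse. For cylinders of other matter, the later evolution has been studied by numerical and approximate methods \cite{Ech,GR,NKMH,NHKM}.

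In this paper we solve the initial value problem of Ref.~\cite{NI} for all time, for every sufficiently small initial radius. The wall is allowed to pass through the axis. This idea has been used for test strings in flat space \cite{BNO} and, numerically, for self-gravitating dust \cite{NKMH}. We prove that the continued solution exists and is unique, and we derive its damping law, including the coefficient, from the nonlinear equations.

\section{Bouncing Self-gravitating Domain Wall}

On each side of the wall we use the metric
\begin{equation}
e^{2(\gamma-\psi)}(-dt^2+dr^2)+e^{2\psi}dz^2+r^2e^{-2\psi}d\phi^2 .
\end{equation}
The C-energy per unit $z$ is $\gamma/(4G)$ \cite{Thorne}. Put $u=t-r$, $v=t+r$ and
\[
P=\sqrt r\,\psi_u,\qquad Q=\sqrt r\,\psi_v,\qquad A=-4\sqrt r\,P,\qquad B=4\sqrt r\,Q .
\]
The vacuum equations are
\begin{equation}\label{vac}
\partial_vP=\frac{Q}{4r},\qquad \partial_uQ=-\frac{P}{4r},\qquad d\gamma=2Q^2dv-2P^2du .
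\end{equation}

Israel's conditions \cite{Israel} require a continuous induced metric $h_{ij}$ and the jump $[K_{ij}]=-\lambda h_{ij}$, where $\lambda=4\pi G\sigma$. Let $R$ be the value of $r$ on the wall, and let $+$ and $-$ label the outside and the inside. Let $\tau$ be the proper time of the wall. In this section a prime on a wall quantity denotes $d/ds$, with $s=\lambda\tau$. In terms of the positive functions $a=2R/u_+'$ and $b=2R/v_+'$, the conditions become
\begin{gather}
u_-'=(1+a)u_+',\qquad v_-'=(1+b)v_+',\qquad 2R=v_\pm-u_\pm, \label{W1}\\
1-A_+=(1+a)(1-A_-),\qquad 1-B_+=(1+b)(1-B_-), \label{W2}\\
2a'=-3(1+a)-(1-A_+)^2,\qquad 2b'=3(1+b)+(1-B_+)^2, \label{W3}\\
\psi_+=\psi_-,\qquad ab=4\lambda^2R^2e^{2(\gamma_+-\psi_+)},\qquad (1+a)(1+b)=e^{2(\gamma_+-\gamma_-)} . \label{W4}
\end{gather}

To see this, note that the unit normal is $D_\perp=\lambda(v'\partial_v-u'\partial_u)$. The $zz$ and $\phi\phi$ conditions are $[D_\perp\psi]=-\lambda$ and $[D_\perp r]=-2\lambda R$. With the continuity of $r$ and $\psi$, they are \eqref{W1} and \eqref{W2}. The last two relations in \eqref{W4} say that $\tau$ is proper time on both sides. The remaining component is $K^\tau_\tau=\frac\lambda2(\ln(v'/u'))'+D_\perp(\gamma-\psi)$. Let $2D_a$ and $2D_b$ be the left sides minus the right sides in \eqref{W3}. Using \eqref{W1}, \eqref{W2} and
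\[
\frac{R'}R=\frac1b-\frac1a,\qquad \psi_+'=\psi_-'=\frac{B_+}{2b}-\frac{A_+}{2a},\qquad \gamma_+'=\frac{B_+^2}{4b}-\frac{A_+^2}{4a},
\]
one finds
\begin{gather*}
\Big(\ln\frac{ab}{R^2e^{2(\gamma_+-\psi_+)}}\Big)'=\frac{D_a}a+\frac{D_b}b,\qquad
\Big(\ln\frac{(1+a)(1+b)}{e^{2(\gamma_+-\gamma_-)}}\Big)'=\frac{D_a}{1+a}+\frac{D_b}{1+b},\\
[K^\tau_\tau]+\lambda=\frac\lambda2\Big(\frac{D_a}{1+a}-\frac{D_b}{1+b}\Big).
\end{gather*}
This proves the equivalence. It also shows that \eqref{W1}--\eqref{W3} propagate \eqref{W4}.

We take the momentarily static configuration of Ref.~\cite{NI}, with radius $R_i$. It is flat inside, with $\psi=\gamma=0$. Outside,
\begin{equation}\label{data}
\psi=-\kappa\ln\frac r{R_i},\qquad \gamma=\ln(1+2\kappa)+\kappa^2\ln\frac r{R_i},\qquad
\kappa=\frac{\epsilon}{1-2\epsilon},\qquad \epsilon=\lambda R_i .
\end{equation}
We place it at $t=R_i$, so the wall starts at $u_\pm=0$, $v_\pm=2R_i$, with $a=b=2\kappa$.

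The waves are written in their classical integral forms. Outside we have the retarded field of an effective line density $m$,
\begin{equation}\label{ext}
\psi=-\kappa\ln\frac r{R_i}+\int_{-\infty}^u\frac{(m(y)-\kappa)\,dy}{\sqrt{(u-y)(v-y)}},\qquad m(y)=\kappa\ \text{ for }y<0 .
\end{equation}
Inside we have the source-free field with axis value $f$,
\begin{equation}\label{int}
\psi=\frac1\pi\int_u^v\frac{f(x)\,dx}{\sqrt{(v-x)(x-u)}},\qquad f=\text{const}+\sqrt2\,IF,\qquad IF(x)=\int_{-\infty}^x\frac{F(y)\,dy}{\sqrt{x-y}} .
\end{equation}

A \emph{bouncing solution} consists of a first fall (cycle $0$), ending on the axis at exterior time $t_1$, and of arcs with $R>0$ (cycles $n\ge1$) joining the axis at $t_n$ to the axis at $t_{n+1}$. We set $t_0=0$ and require the following.
\begin{itemize}
\item[(i)] The exterior has the form \eqref{ext} with $m$ locally bounded. The interior of each cycle has the form \eqref{int}, with $F\in L^4$ of compact support and $\gamma=0$ on the axis.
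\item[(ii)] Equations \eqref{vac} hold with $P,Q$ locally square integrable. Equations \eqref{W1}--\eqref{W4} hold almost everywhere on each arc, with $a,b$ locally absolutely continuous.
\item[(iii)] The exterior $\psi$ and $\gamma$ are continuous, also at the bounce points and across their light cones.
\end{itemize}
Thus no string is left on the axis, and no shell of matter is emitted at a bounce.

Let $\gamma_n,\psi_n,\tau_n$ be the values of $\gamma_+,\psi_+,\tau$ at the $n$th bounce, and put
\begin{equation}\label{El}
E_n=e^{2\gamma_n}-1,\qquad \ell_n=\frac{E_ne^{\psi_n}}{4\lambda\sqrt{1+E_n}} .
\end{equation}
By \eqref{W3}, $a$ decreases and $b$ increases along an arc. We shall see in Sec.~3.1 that $\gamma_-\to0$ at its ends. Hence \eqref{W4} gives the bounce rule
\begin{equation}\label{rule}
(a,b)\to(0,E_n)\ \text{ just before }t_n,\qquad \Big(a,\frac b{R^2}\Big)\to\Big(E_n,\frac{E_n}{4\ell_n^2}\Big)\ \text{ just after }t_n .
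\end{equation}

\begin{theorem}
There is $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, the configuration \eqref{data} has exactly one bouncing solution, and $t_n\to\infty$. Let
\begin{equation}\label{Gamma}
\Gamma=\frac{\pi^2}4\sum_{j=1}^\infty j\,J_j'(j)^4 ,
\end{equation}
where $J_j$ is the Bessel function. Then
\begin{equation}\label{law}
\gamma_n=\frac{1+o(1)}{(2\epsilon)^{-1}+\Gamma n}.
\end{equation}
The error tends to zero as $n\to\infty$ for fixed $\epsilon$, and also uniformly in $n$ as $\epsilon\to0$. On cycle $n\ge1$,
\begin{equation}\label{shape}
R=\ell_n\Big[\sin\frac{t-t_n}{\ell_n}+O(\gamma_n)\Big].
\end{equation}
For fixed $\epsilon$ and $n\to\infty$,
\begin{equation}\label{times}
\ln\gamma_n\sim-\Gamma\lambda\tau_n,\qquad t_n\Big(\frac{2t_n}{R_i}\Big)^{\kappa}\sim\frac{\pi(1+\kappa)}{2\Gamma\lambda}\ln n .
\end{equation}
For each $r_0>0$, uniformly in $r_0\le r\le t$ as $t\to\infty$,
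\begin{equation}\label{late}
\psi=-\kappa\ln\frac{t+\sqrt{t^2-r^2}}{R_i}+O(t^{-1/2}).
\end{equation}
\end{theorem}

Tabulated values for $j\le5$ and the expansion $J_j'(j)\approx0.4109j^{-2/3}-0.0895j^{-4/3}$ give $\Gamma\approx0.085$. The decay rate in proper time is therefore $\Gamma\lambda\approx1.07\,G\sigma$, whatever the initial radius. The back reaction is small in each fall, as found in Ref.~\cite{NI}, but it accumulates until the wall has no energy left. The $j$th term of \eqref{Gamma} is the loss in the $j$th harmonic, as in linearized calculations for string loops \cite{VV}. The leading term of \eqref{late} is a known self-similar wave \cite{HNN}, which was seen numerically after the collapse of dust \cite{NHKM}.

We construct one cycle in Sec.~3, join the cycles in Sec.~4, and prove uniqueness in Sec.~5.

\section{Single Oscillation}

We write $X\lesssim X'$ for $X\le CX'$, and $X\asymp X'$ if this holds in both directions. We fix $\alpha=2/7$.

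\subsection{Waves on the two sides}

Differentiation of \eqref{ext} gives
\begin{equation}\label{B}
B(u,v)=-2\int_0^\infty m(u-x)\,\frac{r\,dx}{x^{1/2}(x+2r)^{3/2}} .
\end{equation}
The kernel is positive, and its mass on $(0,x)$ is $\sqrt{x/(x+2r)}$. A density $\frac{\sqrt2}\pi IH$, with $H\in L^4_{\rm loc}$ supported in $y\ge0$, generates the field
\[
\frac{\sqrt2}\pi\int_0^uH(x)\int_0^1\frac{d\zeta\,dx}{\sqrt{\zeta(1-\zeta)(2r+(u-x)\zeta)}} .
\]
For this field,
\begin{equation}\label{H}
P=H(u)+\int_0^uh(u-x,r)H(x)\,dx,\qquad |h|\lesssim1/r .
\end{equation}

Inside, for smooth $f$, we have
\begin{equation}\label{Qf}
Q=\frac1{\sqrt2\,\pi}\int_u^vf'(x)\sqrt{\frac{x-u}{2r(v-x)}}\,dx .
\end{equation}
We insert $f'=\sqrt2\,IF'$ and integrate by parts. Together with its time reverse, this gives
\begin{equation}\label{PQ}
Q=F(v)-\int_0^\infty k(\xi)F(v-2r\xi)\,d\xi,\qquad
P=F^\sharp(u)-\int_0^\infty k(\xi)F^\sharp(u+2r\xi)\,d\xi,
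\end{equation}
where
\[
k(\xi)=-\frac{d}{d\xi}\,\frac1\pi\int_0^1\sqrt{\frac{(1-\xi\zeta)_+}{\zeta(1-\zeta)}}\,d\zeta,\qquad
F^\sharp(u)=\frac1{\sqrt2\,\pi}\int_u^\infty\frac{f'(x)\,dx}{\sqrt{x-u}} .
\]
The Fourier transform shows that $F^\sharp$ is the Hilbert transform of $F$, up to sign. The function $k$ is a probability density. It has a logarithmic singularity at $\xi=1$ and is $O(\xi^{-3/2})$ at infinity.

Let $\cM$ be the Hardy--Littlewood maximal operator. The Cauchy--Schwarz inequality on dyadic intervals gives, for all $r$,
\begin{equation}\label{max}
|P|\le P^*(u):=C(\cM|F^\sharp|^2)^{1/2}(u),\qquad |Q|\le Q^*(v):=C(\cM|F|^2)^{1/2}(v).
\end{equation}
Both $\cM$ and the Hilbert transform are bounded on $L^p$ for $1<p<\infty$ \cite{Stein}. Hence $\|P^*\|_p+\|Q^*\|_p\lesssim\|F\|_p$ for $2<p<\infty$. By density, \eqref{vac} and \eqref{PQ} hold for $F\in L^4$, with
\begin{equation}\label{gin}
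\gamma(u,v)=2\int_u^vQ(u,v')^2dv'\ge0 .
\end{equation}
In particular $\gamma\to0$ uniformly as $r\to0$.

The density $m$ can be read off from the wall. For a timelike arc with traces $P,Q$, define
\begin{equation}\label{G}
\cG[P,Q](y)=\frac1\pi\int_{u<y<v}\bigg(\sqrt{\frac{v-y}{r(y-u)}}\,P\,du-\sqrt{\frac{y-u}{r(v-y)}}\,Q\,dv\bigg),
\end{equation}
the integral running along the arc from $v=y$ to $u=y$. By \eqref{vac} the integrand is a closed form. Its integrals along the null lines $v=y+\eta$ and $u=y-\eta$ tend to zero with $\eta$. For smooth profiles we may therefore move the arc to $r=\text{const}$ and let $r\to0$. There $r\psi_t\to0$, while $r\psi_r\to-m$ for \eqref{ext} and $r\psi_r\to0$ for \eqref{int}. Thus
\begin{equation}\label{green}
\cG=m\ \text{ for an exterior field},\qquad \cG=0\ \text{ for an interior field}.
\end{equation}
The kernels in \eqref{G} are bounded by $\sqrt2\,|y-u|^{-1/2}$ and $\sqrt2\,|v-y|^{-1/2}$, which are locally in $L^{4/3}$. So \eqref{green} extends by density to $H,F\in L^4$.

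\subsection{Construction of a cycle}

Suppose that the solution is known for $u\le t_n$. Equations \eqref{W1}--\eqref{W3} are invariant under translation and scaling of the coordinates, so we set $t_n=0$, $\ell_n=1$ and $E=E_n$. The past enters through
\begin{equation}\label{Y}
Y=Y_n=\sup_{-1<y<0}\frac{|m(y)|}{|y|^{\alpha}}+\int_{-\infty}^{-1}\frac{|m(y)|}{y^2}\,dy .
\end{equation}
We construct cycle $n$ as a fixed point when $E+Y$ is small. The constants in this subsection are absolute.

\paragraph{Trial walls.}
Let $\cW_\delta$ be the set of pairs $(\hat a,\hat b)$ of functions of $\theta\in[0,\pi]$ with $\hat a(\pi)=\hat b(0)=1$, whose derivatives have $L^{5/4}$ norm at most $\delta$. This set is convex and compact in the uniform norm. Its elements obey $|\hat b-1|\le\delta\theta^{1/5}$ and $|\hat a-1|\le\delta(\pi-\theta)^{1/5}$. For small $\delta$ put
\[
s=s_*\sin^2\tfrac\theta2,\qquad a=2s_*\hat a\cos^2\tfrac\theta2,\qquad b=2s_*\hat b\sin^2\tfrac\theta2,\qquad 2s_*=E/\hat a(0).
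\]
The definitions of $a,b$ and the rule \eqref{rule} then give $R=\rho\sin\theta$, where
\begin{equation}\label{curve}
\begin{gathered}
2\frac{d\ln\rho}{d\theta}=\Big(\frac1{\hat b}-1\Big)\cot\frac\theta2-\Big(\frac1{\hat a}-1\Big)\tan\frac\theta2,\qquad \rho(0)=\hat a(0)^{-1/2},\\
\frac{du_+}{d\theta}=\frac\rho{\hat a}(1-\cos\theta),\qquad \frac{dv_+}{d\theta}=\frac\rho{\hat b}(1+\cos\theta).
\end{gathered}
\end{equation}
We define $u_-,v_-$ by \eqref{W1}, starting from zero. Then $\rho=1+O(\delta)$. In either coordinate system the curve returns to the axis at a time $T=\pi+O(\delta+E)$, and
\begin{equation}\label{geo}
R\asymp\theta(\pi-\theta),\quad u\asymp\theta^3,\quad v\asymp\theta,\quad T-u\asymp\pi-\theta,\quad T-v\asymp(\pi-\theta)^3 .
\end{equation}
As $\delta,E\to0$, both curves tend to the test wall $R=\sin t$.

We write a trial density on the cycle as $m(Tx/\pi)=\mu(x)$. Here $\mu$ belongs to the Banach space $X$ of functions for which $(\pi-x)^{-\alpha}\mu$ is continuous on $[0,\pi]$, with $\|\mu\|=\sup(\pi-x)^{-\alpha}|\mu|$. Put $Z=E+Y+\|\mu\|$, and suppose $Z\le1$.

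\paragraph{The wave through the interior.}
Define $B_+$ on the trial wall by \eqref{B}. The past contributes $O(YR^\alpha)$, and the present cycle contributes $O(\|\mu\|\sqrt{u/v})$. Define $B_-$ by \eqref{W2}. Then
\begin{equation}\label{Bb}
|B_\pm|\lesssim Z\theta^\alpha,\qquad |Q_\pm|\lesssim Z\big(v^{\alpha-1/2}+(T-v)^{-1/6}\big).
\end{equation}
By \eqref{PQ} we must solve $F-KF=Q_-$ on $(0,T)$, with $F=0$ elsewhere and
\[
KF(v)=\int_0^\infty k(\xi)F(v-2R(v)\xi)\,d\xi .
\]
Let $g=x^{\alpha-1}+(T-x)^{-2/3}$ on $(0,T)$, and let $F_0=Ig\asymp v^{\alpha-1/2}+(T-v)^{-1/6}$. Comparison of \eqref{Qf} with \eqref{PQ} gives
\[
F_0-KF_0=\int_u^vg(x)\sqrt{\frac{x-u}{2R(v-x)}}\,dx\ge\int_0^R\frac{g(v-y)}{\sqrt{2y}}\,dy\ge cF_0 .
\]
The last step uses $R\asymp v$ for $\theta\le\pi/2$, and $R\gtrsim T-v$ for $\theta\ge\pi/2$. Since $K$ is positive, it is a strict contraction in the norm $\sup|F|/F_0$. Hence
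\[
F=\sum_{j\ge0}K^jQ_-,\qquad |F|\lesssim ZF_0 .
\]
So $F/Z$ is bounded in $L^{9/2}$, and in $L^5$ on $(T/4,T)$. The part of $F$ on $(0,T/4)$ has a bounded Hilbert transform on $u>T/2$.

Define $P_-$ by \eqref{PQ}, and $P_+$ by \eqref{W2}, which can be written as
\begin{equation}\label{jump}
P_+=(1+a)P_-+\frac a{4\sqrt R},\qquad Q_+=(1+b)Q_--\frac b{4\sqrt R}.
\end{equation}
By \eqref{max} and \eqref{Bb},
\begin{equation}\label{Lp}
\|P_\pm\|_{L^4(du)}+\|Q_\pm\|_{L^4(dv)}\lesssim Z,\qquad\text{and the same holds in }L^5\text{ near }\theta=\pi .
\end{equation}

\paragraph{The new wall and density.}
Integration of \eqref{W3} leads us to define
\[
\tilde a=1+\tfrac14\langle3a-2A_++A_+^2\rangle_{[s,s_*]},\qquad
\tilde b=1+\tfrac14\langle3b-2B_++B_+^2\rangle_{[0,s]},
\]
where the brackets are averages in $s$. The new density is $\tilde m=\cG[P_+,Q_+]$, and $\tilde\mu$ is its rescaled form.

By \eqref{Bb}, $|\tilde b_\theta|\lesssim Z\theta^{\alpha-1}$. For $d=\pi-\theta\le\pi/2$, H\"older's inequality and \eqref{Lp} give $|\tilde a-1|\lesssim Zd^{1/4}$, and therefore
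\[
|\tilde a_\theta|\lesssim Zd^{-3/4}+d^{-1/2}|P_+|+P_+^2 .
\]
For $\theta\le\pi/2$ we have $|\tilde a_\theta|\lesssim Z+\theta^{3/2}|P_+|+\theta^2P_+^2$, with $du\asymp\theta^2d\theta$. All these bounds are $O(Z)$ in $L^{5/4}(d\theta)$, so
\begin{equation}\label{new}
(\tilde a,\tilde b)\in\cW_{CZ}.
\end{equation}

Now let $d=T-y$ be small. The $P$ kernel in \eqref{G} is at most $\sqrt{2d/(x(d+x))}$, where $x=y-u$. The $Q$ kernel is supported on an interval of length at most $d$. Both have $L^{5/4}$ norm $O(d^{3/10})$. Thus
\begin{equation}\label{hold}
|\tilde m(y)|\lesssim Z(T-y)^{3/10},
\end{equation}
and the exponent is larger than $\alpha$.

\paragraph{Compactness.}
Take any sequence of values of $E$, pasts, trial walls and trial densities. Along a subsequence $E$, $E/Z$ and $(\hat a,\hat b)$ converge, and $\rho$ converges uniformly. By \eqref{B}, the functions $B_+/Z$ are equicontinuous on compact subsets of $(0,\pi)$. We may therefore suppose that they converge locally uniformly.

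Pointwise convergence under a uniform $L^{9/2}$ bound implies convergence in $L^4$. For each $v$, the kernel of $K$ converges in $L^{4/3}$. By induction, each $K^jQ_-/Z$ converges pointwise and in $L^4$. The series is uniformly geometric, so $F/Z$ converges in $L^4$. By \eqref{max} and dominated convergence, so do $P_\pm/Z$ and $Q_\pm/Z$. The kernels of \eqref{G} converge in $L^{4/3}$ along every convergent sequence of points $y$, end points included. Hence the functions $\tilde\mu/Z$ are continuous and converge uniformly. By \eqref{hold} they converge in $X$. For fixed $E$ and a fixed past, this and \eqref{new} show that the map
\[
(\hat a,\hat b,\mu)\mapsto(\tilde a,\tilde b,\tilde\mu)
\]
is continuous and compact.

\paragraph{The cancellation.}
Suppose in addition that $\delta+E\to0$ along the sequence. The interior and exterior curves then have the same limit. By \eqref{green}, the limit of $(P_-,Q_-)/Z$ contributes nothing to $\cG$. Only the last terms in \eqref{jump} remain, and they give $\lim\tilde\mu/Z=\mu_*\lim E/Z$, where
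\begin{equation}\label{mustar}
\mu_*(y)=\frac1{4\pi}\int_{|y-\theta|<\sin\theta}\frac{\sin^2\theta\,d\theta}{\sqrt{\sin^2\theta-(y-\theta)^2}},\qquad 0<\theta<\pi .
\end{equation}
Since the sequence was arbitrary, there is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that
\begin{equation}\label{key}
\|\tilde\mu-E\mu_*\|\le\omega(\delta+E)\,Z .
\end{equation}

Fix $\delta$ with $\omega(2\delta)\le1/2$. For small $E+Y$, \eqref{new} and \eqref{key} show that the map preserves the closed convex set
\[
\cW_\delta\times\{\|\mu\|\le(1+2\|\mu_*\|)(E+Y)\}.
\]
Schauder's theorem gives a fixed point. By \eqref{new}, its wall lies in $\cW_{C(E+Y)}$. A second use of \eqref{key} therefore gives
\begin{equation}\label{profile}
\|\mu-E\mu_*\|=o(E+Y)\qquad\text{as }E+Y\to0 .
\end{equation}

\subsection{Matching to the exterior}

The fixed point solves \eqref{W1}--\eqref{W3}. We must still check that $P_+$ is the trace of the exterior field of $m$.

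The past density generates a field that is smooth for $u>0$, the axis included, with
\[
\psi_u=-\frac12\int_{-\infty}^0\frac{m(y)\,dy}{(u-y)^{3/2}(v-y)^{1/2}} .
\]
Its trace $P^{\rm past}$ is $O(u^{\alpha-1/2})$, which is in $L^4$. Consider \eqref{H} on the wall, with left side $P_+-P^{\rm past}$. This is a Volterra equation whose kernel bound $1/R$ is integrable at $u=0$. It has a solution $H\in L^4_{\rm loc}[0,T)$. The exterior field with density $\bar m=\frac{\sqrt2}\pi IH$ on the cycle has traces $P_+$ and some $\bar Q$. By \eqref{green},
\[
\bar m-m=\cG[0,\bar Q-Q_+].
\]
Suppose that $\bar m=m$ up to some $y_0\in[0,T)$, and let $d=\sup|\bar m-m|$ on $[y_0,y_0+\eta]$. At wall points with $u<y_0+\eta$, \eqref{B} and \eqref{geo} give
\[
|\bar Q-Q_+|\lesssim d\sqrt{(u-y_0)_+}\,/R\le C(y_0)\,d\,\eta^{1/6}.
\]
Hence $d\le C(y_0)\eta^{1/6}d$, so $d=0$ for small $\eta$. It follows that $\bar m=m$ on the whole cycle.

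Next we check (iii). At exterior points we have $u\lesssim r^3$ near the start of the cycle, and $T-u\lesssim r$ near its end. So \eqref{B} and \eqref{vac} give, for $0\le u\le T$ and $R(u)\le r\le2$,
\begin{equation}\label{extb}
|Q|\lesssim Zr^{\alpha-1/2},\qquad |P-P_+(u)|\lesssim ZR(u)^{\alpha-1/2}\in L^4(du).
\end{equation}
Integrating $d\psi$ and $d\gamma$ along null lines, we see that $\psi$ and $\gamma$ are continuous up to both cones $u=0,T$ and up to both bounce points. Choose $f(0)=\psi_n$. By \eqref{rule}, the relations \eqref{W4} hold in the limit $\theta\to0$, the second one after division by $R^2$. Hence they hold on the whole arc.

In particular $E_{n+1}=b(\pi)=E\,\hat b(\pi)/\hat a(0)$ and $\psi_{n+1}-\psi_n=\sqrt2\,IF(T)=O(Z)$. In the original units,
\begin{equation}\label{step}
\frac{E_{n+1}}{E_n},\quad\frac{\ell_{n+1}}{\ell_n},\quad\frac{t_{n+1}-t_n}{\pi\ell_n},\quad\frac{2\lambda(\tau_{n+1}-\tau_n)}{E_n}\quad\text{are all }1+O(E_n+Y_n).
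\end{equation}

\subsection{The first fall}

Cycle $0$ is constructed in the same way on $\pi/2\le\theta\le\pi$, in units with $R_i=1$. The conditions at $\theta=0$ are replaced by
\[
\hat b=\hat a,\qquad s_*\hat a=2\kappa,\qquad \rho=1,\qquad u_\pm=0,\qquad v_\pm=2\qquad\text{at }\theta=\pi/2 .
\]
The equation for $b$ is integrated from $\tilde b(\pi/2)=\tilde a(\pi/2)$. We take $f=F=0$ for $v<2$, and the barrier $F_0$ is unchanged. In \eqref{G} the arc is prolonged into the past along $r=1$, where the traces are those of the static fields.

With $Z=\kappa+\|\mu\|$, the estimates for $\theta\ge\pi/2$ apply as before. The static segment adds $O(\kappa)$ to $\tilde m$, so \eqref{key} becomes $\|\tilde\mu\|\le C\kappa+\omega(\delta+\kappa)Z$. In the matching step the static field replaces the past field, and $\bar m-\kappa$ replaces $\bar m$. We obtain
\begin{equation}\label{first}
\|\mu\|\lesssim\epsilon,\qquad \frac{E_1}{4\epsilon},\quad\frac{\ell_1}{R_i},\quad\frac{t_1}{(1+\pi/2)R_i}\quad\text{all equal to }1+O(\epsilon).
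\end{equation}
We set $E_0=4\epsilon$ and $\ell_0=R_i$.

\section{Radiation Damping}

\subsection{Influence of the earlier cycles}

Let $\mu_n$ be the rescaled density of cycle $n$. Fix $K_1>\|\mu_*\|$ so large that $\kappa+\|\mu_0\|\le K_1E_0$. We claim that, for a suitable $K_2$ and small $\epsilon$,
\begin{equation}\label{ind}
Y_n\le K_2E_n,\qquad \|\mu_n\|\le K_1E_n,\qquad E_n\le8\epsilon\qquad(n\ge1).
\end{equation}

Assume this for the cycles before $n$. By \eqref{step} and \eqref{first}, each step changes $\ln E_k$ and $\ln\ell_k$ by at most $C(1+K_2)E_k$. In particular $E_n\le9\epsilon$. There is also $c_2>0$, depending on $K_2$, such that
\begin{equation}\label{window}
\frac{E_j}{E_k},\ \frac{\ell_j}{\ell_k}\in\big[\tfrac12,2\big]\qquad\text{if }j,k\le n\text{ and }|j-k|\le c_2/E_k .
\end{equation}
Call cycle $k$ \emph{recent} if $0<n-k\le c_2/E_n$. The recent cycles contribute at most $CK_1E_n$ to $Y_n$, with $C$ absolute. If all earlier cycles are recent, the same holds for the half line $y<0$, and we put $\Theta_n=0$. Otherwise we denote the contribution of the remaining, remote past by $\Theta_nE_n$. The remote past lies at a distance $\gtrsim c_2\ell_n/E_n$ and has $|m|\lesssim K_1\epsilon$. Therefore
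\begin{equation}\label{Theta}
Y_n\le(CK_1+\Theta_n)E_n,\qquad \Theta_n\lesssim K_1\epsilon/c_2 .
\end{equation}
Choose $K_2=CK_1+1$, and then $\epsilon$ small. This gives the first inequality in \eqref{ind}. Cycle $n$ then exists, and \eqref{profile} gives the second. For the third we need the sign of the energy change.

\subsection{Energy loss in one cycle}

Consider any sequence of cycles constructed so far, possibly with different values of $\epsilon$, along which $n\to\infty$, $E_n\to0$ and $\Theta_n\to0$. We show that
\begin{equation}\label{loss}
\frac1{\gamma_{n+1}}-\frac1{\gamma_n}\longrightarrow\Gamma .
\end{equation}

Use the units of cycle $n$. By \eqref{profile} and \eqref{step}, $m/E_n$ converges locally uniformly to the $\pi$-periodic extension of $\mu_*$. It is bounded outside the remote past, whose contribution to \eqref{B} is $O(\Theta_nE_n)$. Hence $Q/E_n$ converges to the function $Q$ of the periodic exterior field with density $\mu_*$. The compactness argument of Sec.~3.2 shows that $P_+/E_n$ converges in $L^4$. By \eqref{vac} and \eqref{extb}, so does $P/E_n$ on $r=2$. Since $P=-4r\partial_uQ$, its limit also belongs to the periodic field.

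Now integrate $d\gamma$ outward along $u=0$, upward along $r=2$, and inward along $u=T$. By \eqref{extb} we may pass to the limit on the two null segments, and their contributions cancel by periodicity. Thus
\begin{equation}\label{flux}
\frac{\gamma_{n+1}-\gamma_n}{E_n^2}\longrightarrow\int_0^\pi2r\,\psi_t\psi_r\,dt,
\end{equation}
where $\psi$ is the periodic field.

Write $\mu_*=\beta_0+2\sum_{j\ge1}\beta_j\cos2jy$. From \eqref{mustar},
\[
\beta_j=\frac1{4\pi}\int_0^\pi\sin^2\theta\,J_0(2j\sin\theta)\cos2j\theta\,d\theta .
\]
We use Neumann's integral $\frac1\pi\int_0^\pi J_0(2x\sin\theta)\cos2l\theta\,d\theta=J_l(x)^2$ and the recurrence $J_{j\mp1}(j)=J_j(j)\pm J_j'(j)$ \cite{Watson}. They give
\[
\beta_j=\tfrac1{16}\big[2J_j(j)^2-J_{j-1}(j)^2-J_{j+1}(j)^2\big]=-\tfrac18J_j'(j)^2 .
\]
With $N_0$ the Neumann function, the periodic field is, up to a constant,
\[
\psi=-\beta_0\ln r+\pi\sum_{j\ge1}\beta_j\big[J_0(2jr)\sin2jt-N_0(2jr)\cos2jt\big].
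\]
Parseval's identity and the Wronskian $J_0N_0'-J_0'N_0=2/(\pi x)$ show that the integral in \eqref{flux} equals $-4\pi^2\sum_j j\beta_j^2=-\Gamma/4$. Since $E_n\sim2\gamma_n$, this proves \eqref{loss}.

Since the sequence was arbitrary, \eqref{loss} and \eqref{Theta} have the following consequence. For each $\eta>0$ there is $N$, independent of $\epsilon$, such that
\begin{equation}\label{unif}
\big|\gamma_{n+1}^{-1}-\gamma_n^{-1}-\Gamma\big|\le\eta\qquad\text{for }n\ge N\text{ and all sufficiently small }\epsilon .
\end{equation}
Take $\eta=\Gamma/2$. Then $E_n$ decreases from $n=N$ on, while $E_n\le4\epsilon(1+C\epsilon)^N\le8\epsilon$ for $n\le N$. This closes the induction \eqref{ind}, so all cycles exist, and
\begin{equation}\label{rough}
E_n\asymp\frac1{n+1/\epsilon}.
\end{equation}
Also $\gamma_n^{-1}=(2\epsilon)^{-1}+O(N)$ for $n\le N$. Summing \eqref{unif} proves \eqref{law} uniformly in $n$ as $\epsilon\to0$. Equation \eqref{shape} follows from \eqref{curve} with $\delta=O(E_n)$.

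\subsection{Late times}

We now fix $\epsilon$. For $u\ge0$, \eqref{ext} can be written as
\begin{equation}\label{ext2}
\psi=-\kappa\ln\frac{t+\sqrt{t^2-r^2}}{R_i}+\int_0^u\frac{m(y)\,dy}{\sqrt{(u-y)(v-y)}} .
\end{equation}
At the $n$th bounce this gives
\[
\psi_n=-\kappa\ln\frac{2t_n}{R_i}+W_n,\qquad W_n=\int_0^{t_n}\frac{m(y)\,dy}{t_n-y}.
\]
Cycle $n-1$ contributes $O(E_{n-1})$ to $W_n$, because of the weight in the norm of $X$. For $k\le n-2$, \eqref{window} gives $t_n-t_{k+1}\gtrsim\ell_k\min(n-k,1/E_k)$. So cycle $k$ contributes at most
\begin{equation}\label{Wk}
C\Big(\frac{E_k}{n-k}+E_k^2\Big).
\end{equation}
By \eqref{rough}, $W_n$ is bounded. Then \eqref{El} and \eqref{step} give $t_{n+1}-t_n\asymp\ell_n\asymp E_nt_n^{-\kappa}$. Since $\sum E_n=\infty$, it follows that $t_n\to\infty$: the bounces do not accumulate. The contribution of any fixed cycle to $W_n$ therefore tends to zero. Together with \eqref{Wk}, this gives $W_n\to0$.

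For fixed $k$ and large $n$, we split the remote past at $t_k$ and obtain
\[
\Theta_n\lesssim\frac{\ell_n}{E_n(t_n-t_k)}+E_k .
\]
The ratio $\ell_n/E_n$ is bounded. Letting $n\to\infty$ and then $k\to\infty$ shows that $\Theta_n\to0$. Hence \eqref{loss} holds for fixed $\epsilon$, and $n\gamma_n\to1/\Gamma$. This completes the proof of \eqref{law}.

By \eqref{step}, we now have
\[
\lambda(\tau_{n+1}-\tau_n)\sim\frac1{\Gamma n},\qquad
\Big(\frac{2t_n}{R_i}\Big)^\kappa(t_{n+1}-t_n)\sim\frac\pi{2\Gamma\lambda n}.
\]
Summation gives \eqref{times}. In particular $m(y)$ decays faster than any power of $y$. In the integral in \eqref{ext2}, the part $y<t/2$ is then $O(t^{-1/2})$, because $v-y\ge t/2$ there. The part $y>t/2$ decays faster than any power when $r\ge r_0$. This proves \eqref{late}.

\section{Uniqueness of the Continuation}

Suppose that a second bouncing solution has the same wall and the same traces as ours up to a wall point $p$. We show that the agreement continues beyond $p$. Constants may now depend on the two solutions.

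Apply the last equation of \eqref{vac} to the difference of the exterior fields, one cycle at a time. The resulting $\gamma$ vanishes on the wall and on the initial outgoing ray. It is nondecreasing in $v$ and nonincreasing in $u$, so it vanishes. Hence the exterior fields, and with them the densities, agree up to the outgoing ray from $p$.

The harder case is that of a bounce point, which we place at the origin. We parametrize both walls by $x=u_-\in(0,x_1)$ and put $w=b/R^2$. By \eqref{rule}, $a$ and $w$ have the same positive initial values in both solutions. Equations \eqref{W1}--\eqref{W3} become
\begin{equation}\label{ode}
\begin{gathered}
\frac{dR^3}{dx}=\frac{3(a/w-R^2)}{2(1+a)},\qquad
\frac{da}{dx}=-\frac a{4R}\Big[3+(1+a)\big(1+4\sqrt R\,P_-\big)^2\Big],\\
\frac{d\ln w}{dx}=\frac a{2R(1+a)}\Big[\frac32+\frac2a+\frac{B_+^2-2B_+}{2wR^2}\Big].
\end{gathered}
\end{equation}
Thus $R\asymp v_\pm\asymp x^{1/3}$ and $u_+\asymp x$. We label exterior points by $u=u_+(\xi)$, $v=v_+(\eta)$, with $0\le\xi\le\eta\le x_1$, so that $r\asymp R(\eta)$. Since $m$ is bounded, \eqref{B} gives
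\begin{equation}\label{apri}
|Q|+r|\partial_vQ|\lesssim r^{\alpha-1/2}
\end{equation}
for both solutions. Let $\Delta$ denote their difference at equal labels, and put
\[
d_1=\sup(|\Delta a|+|\Delta w|),\qquad d_2=\sup R(\eta)^{1/2-\alpha}|\Delta Q(\xi,\eta)|,\qquad d_3=\|\Delta P_-\|_{L^2(dx)} .
\]
These numbers are finite. Below, $o(1)$ refers to $x_1\to0$.

By the first equation of \eqref{ode}, the relative differences of $R$, $r$, $u_+$, $v_\pm$, $du_+/dx$ and $dv_\pm/dx$ are $O(d_1)$. Hence $|\Delta B_+|\lesssim(d_1+d_2)R^\alpha$. The functions $1/R$, $P_-^2$ and $R^\alpha/x$ are integrable, so the other two equations give
\begin{equation}\label{d1}
d_1\le o(1)(d_1+d_2+d_3).
\end{equation}

Outside, we integrate \eqref{vac} for $P$ from the wall, and for $Q$ from $u=0$. With \eqref{jump} and \eqref{apri} this yields
\begin{align*}
|\Delta P(\xi,\eta)|&\lesssim|\Delta P_-(\xi)|+(d_1+d_2)\big(|P_-(\xi)|+R(\xi)^{-1/2}\big),\\
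|\Delta Q(\xi,\eta)|&\lesssim d_1R(\eta)^{\alpha-1/2}+\frac1{R(\eta)}\int_0^\eta\big(|\Delta P|+d_1|P|\big)\,d\xi' .
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{d2}
d_2\le Cd_1+o(1)(d_2+d_3).
\end{equation}

Both interior fields are defined for all $r\ge0$ by \eqref{int}. Number them so that $v_-^{(1)}(x_1)\le v_-^{(2)}(x_1)$, and let $\varphi=\psi^{(1)}-\psi^{(2)}$. The positivity in \eqref{gin} gives
\begin{equation}\label{en}
\int P[\varphi]^2du\le\int Q[\varphi]^2dv\qquad\text{along wall 1}.
\end{equation}
For a point $x$ of wall 1, let $x'$ be the point of wall 2 with the same value $v$ of $v_-$. Then $x'\asymp x$ and $|x'-x|\lesssim d_1x$, and
\[
Q[\varphi]=\Delta Q_-(x)+\big[Q_-^{(2)}(x)-Q_-^{(2)}(x')\big]+\big[Q^{(2)}(x',v)-Q^{(2)}(x,v)\big].
\]
Equations \eqref{vac}, \eqref{jump} and \eqref{apri} give $|dQ_-/dx|\lesssim R^{\alpha-1/2}/x+|P_+|/R$. In the last bracket we use $|\partial_uQ|\le P^*/(4r)$. Therefore
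\[
|Q[\varphi]|\lesssim(d_1+d_2)R^{\alpha-1/2}+d_1R^2\,\cM(|P_+|+P^*)(x).
\]
Since $dv\asymp dx/R^2$, its norm in $L^2(dv)$ is $o(1)(d_1+d_2)$. Finally, $|\partial_vP|\le Q^*/(4r)$ gives $|\Delta P_--P[\varphi]|\lesssim d_1\cM Q^*(v)$, whose norm in $L^2(dx)$ is $o(1)d_1$. So \eqref{en} implies
\begin{equation}\label{d3}
d_3\le o(1)(d_1+d_2).
\end{equation}
For small $x_1$, \eqref{d1}, \eqref{d2} and \eqref{d3} force $d_1=d_2=d_3=0$.

If $R>0$ at $p$, the same estimates hold with $R\asymp1$, $|x'-x|\lesssim d_1$ and $|dQ_-/dx|\lesssim1+|P_+|$. The factors $o(1)$ then come from the shortness of the interval. So the agreement never ends, and the proof of the theorem is complete.

\section{Summary}

We have obtained the whole future of a light cylindrical domain wall released from rest, with no truncation of the Einstein equations or the junction conditions. First, the wall passes through the axis infinitely often, the continuation is unique among bouncing solutions, and the bounces do not accumulate at a finite time. Secondly, each oscillation is close to that of a test wall, while its energy falls according to \eqref{law}. This establishes the lifetime $1/(G\sigma)$ for a self-gravitating wall and fixes its coefficient: the asymptotic $e$-folding proper time is $1/(4\pi\Gamma G\sigma)\approx0.94/(G\sigma)$. Thirdly, the exterior field $\psi$ tends to a self-similar wave determined by the initial data.

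The proof needs $\lambda R_i$ to be small and gives no value for $\epsilon_0$. Whether the same law holds at late times for all $\lambda R_i<1/2$ is left open. The result concerns the thin wall. A wall of finite thickness may also lose energy to particles when it crosses the axis.

\end{document}
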